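\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm,a4wide}
\usepackage[utf8]{inputenc}
\usepackage[hyperfootnotes=false]{hyperref}

\newcommand{\F}{\mathbb{F}}
\newcommand{\Ci}{\mathbb{C}_\infty}
\newcommand{\TT}{\mathbb{T}}
\newcommand{\LL}{\mathbb{L}}
\newcommand{\Mat}{\operatorname{Mat}}
\newcommand{\GL}{\operatorname{GL}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{algorithm}[theorem]{Algorithm}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\title{Deciding uniformizability and computing the period lattice of an Anderson $t$-module}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a finite criterion, necessary and sufficient, for an Anderson $t$-module or $t$-motive to be uniformizable. It is read off from the Newton polygon of a single difference operator, and it holds in every dimension and rank, for abelian and non-abelian $t$-modules alike. For $t$-modules over a global function field we also give an algorithm that computes the period lattice, whether or not the module is uniformizable. As an application we determine all the uniformizable two-dimensional $t$-modules of the form $\theta+A\tau+\tau^2$.
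\end{abstract}

\section{Introduction}
{\renewcommand{\thefootnote}{}\footnotetext{MSC Classification: 11G09, 11J93, 11Y99, 12H10}\footnotetext{Keywords: $t$-modules, $t$-motives, uniformization, periods, Newton polygons}}

Anderson's $t$-modules \cite{And86} are the higher-dimensional versions of Drinfeld modules, and in the arithmetic of function fields they play the role of abelian varieties. Every $t$-module $E$ has an exponential function $\exp_E$, whose kernel $\Lambda_E$ is the period lattice. In dimension at least two $\exp_E$ can fail to be surjective, as Anderson and Coleman discovered \cite[\S2.2]{And86}. When it is surjective one calls $E$ \emph{uniformizable}, and this is the standing hypothesis in most of the Hodge theory and transcendence theory of $t$-modules (see \cite{HJ20}). It is therefore a basic problem to tell from the coefficients of $E$ whether it is uniformizable and, more generally, to find the rank of $\Lambda_E$. In this paper we solve both problems.

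The paper is organized in the following way. Section \ref{sect:Prelim} translates the two questions into questions about a system $y=Cy^{(1)}$ over the Tate algebra. In section \ref{sect:Principle} we show that $\Lambda_E$ can be computed for every $t$-module over a global function field, and that one can decide whether a given point lies in the image of $\exp_E$ (theorem \ref{thm:Lattice}). This procedure works in large extensions of the ground field. For uniformizability alone there is a much simpler answer, which is our main result and occupies section \ref{sect:Practice}. By linear algebra one replaces the system with a scalar equation
\[
a_0f+a_1f^{(1)}+\cdots+a_rf^{(r)}=0,
\]
whose coefficients are polynomials in $t$, and draws the Newton polygon of the points $(q^k,-\log\|a_k\|)$, where $\|\cdot\|$ is the Gauss norm. Then \emph{$E$ is uniformizable if and only if no coefficient $a_k$ lying on the polygon has more zeros in the closed unit disc than $a_0$} (theorem \ref{thm:Criterion}). Here the coefficients of $E$ need not be algebraic. The main step is to prove that the characteristic polynomial of Frobenius attached to the first edge of the polygon has coefficients in $\F_q[t]$; the condition on zeros then forces these coefficients to be constant. In section \ref{sect:Examples} we recover the example of Anderson and Coleman and classify the uniformizable two-dimensional modules $\theta+A\tau+\tau^2$.

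Several characterizations of uniformizability were already known. Anderson \cite[Theorem 4]{And86} proved that for abelian $t$-modules it is equivalent to $\Lambda_E$ having maximal rank, and to the rigid analytic triviality of the motive; Maurischat \cite{Mau24} has extended this to the non-abelian case. The work closest to ours is that of Gardeyn \cite{Gar01,Gar03}, who studied uniformizability through the local Galois action on the Tate module and through filtrations of analytic $\tau$-sheaves by pieces with good reduction. B\"ockle and Hartl \cite{BH07} proved that uniformizability is an open condition in families. These results refer to infinite objects, such as convergent power series or a whole Tate module. Effective results are available for Drinfeld modules \cite{KP23}, and Grishkov, Logachev and Ehbauer \cite{GL21,EGL22} have computed the rank for parts of the family $\theta+A\tau+\tau^2$ by following the valuations of the coefficients of a formal solution one after another. To our knowledge, no finite test covering all $t$-modules was known, and no general algorithm for the rank of the period lattice.

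\section{Preliminaries}\label{sect:Prelim}

The material of this section goes back in substance to Anderson; see \cite{And86,BH07,HJ20,Mau24}. We include proofs because our matrices need not be invertible over the Tate algebra.

\subsection{Notation}
Let $q$ be a power of a prime $p$, and let $\Ci$ be the completion of an algebraic closure of $\F_q((1/\theta))$, with $|\theta|=q$. Its value group is $q^{\mathbb{Q}}$ and its residue field is $\kappa=\overline{\F}_q$. We fix a variable $t$ and set $F=\F_q(t)$. For a complete subfield $L\subseteq\Ci$ we denote by $L\langle t\rangle$ the ring of series $\sum_{i\ge0}f_it^i$ with $f_i\in L$ and $f_i\to0$. We write $\TT=\Ci\langle t\rangle$, and $\LL$ for its field of fractions.

The Gauss norm $\|f\|=\max_i|f_i|$ extends to an absolute value on $\LL$, which is trivial on $F$ and has residue field $\kappa(t)$. The norm of a vector or matrix is the largest norm of its entries. The degree of a rational function is the degree of its numerator minus that of its denominator.

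\begin{definition}
For $f\in\LL^\times$ choose $\gamma\in\Ci$ with $|\gamma|=\|f\|$. We denote by $w(f)$ the degree of the reduction of $f/\gamma$ in $\kappa(t)$.
\end{definition}

Clearly $w(fg)=w(f)+w(g)$. For $f\in\TT$, the integer $w(f)$ is the largest $i$ such that $|f_i|=\|f\|$. By Weierstrass preparation \cite[Chapter 2]{FvdP04} it is also the number of zeros of $f$ in the disc $|t|\le1$, counted with multiplicity, and $f$ is a unit precisely when $w(f)=0$. Moreover, every nonzero ideal of $L\langle t\rangle$ is generated by a unique monic polynomial with all its roots in that disc.

The \emph{twist} $f\mapsto f^{(1)}=\sum f_i^qt^i$ is an automorphism of $\TT$ and of $\LL$, which we apply to matrices entry by entry. Its $n$-th iterate is written $f\mapsto f^{(n)}$. We have
\[
\|f^{(1)}\|=\|f\|^q,\qquad w(f^{(1)})=w(f),
\]
and the elements of $\TT$ fixed by the twist are those of $\F_q[t]$. Finally, $\LL\{\tau\}$ is the skew polynomial ring with $\tau f=f^{(1)}\tau$. It acts on $\LL$, with $\tau$ acting as the twist.

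\subsection{Frobenius difference systems}
For $B\in\Mat_n(\TT)$ we consider the $\F_q[t]$-linear map $T=T_B:y\mapsto By^{(1)}$ on $\TT^n$, and the module of solutions
\[
\Lambda(B)=\{y\in\TT^n: y=By^{(1)}\}.
\]

\begin{lemma}\label{lemma:Ball}
Let $\varepsilon>0$ satisfy $\|B\|\varepsilon^{q-1}\le1$, and let $\mathfrak{B}_\varepsilon=\{y\in\TT^n:\|y\|<\varepsilon\}$. Then $T$ preserves $\mathfrak{B}_\varepsilon$, and $1-T^m$ is bijective on $\mathfrak{B}_\varepsilon$ for every $m\geq1$. In particular, the fixed points of $T^m$ in $\TT^n$ map bijectively to those in $\TT^n/\mathfrak{B}_\varepsilon$. The same holds over $L\langle t\rangle$ if this ring contains the entries of $B$.
\end{lemma}
\begin{proof}
We have $\|Ty\|/\varepsilon\le(\|y\|/\varepsilon)^q$, so $\sum_{i\ge0}T^{mi}$ converges on $\mathfrak{B}_\varepsilon$ and is inverse to $1-T^m$.
\end{proof}

\begin{remark}\label{rmk:AS}
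The equation $z-z^{(1)}=f$ has a solution $z\in\TT$ for every $f\in\TT$. Indeed, $f$ is the sum of a polynomial and a series of norm less than 1. The first summand requires solving finitely many Artin--Schreier equations, and the second is covered by the lemma.
\end{remark}

By a \emph{system of rank $r$} we mean a matrix $C\in\Mat_r(\TT)$ with $\det C\neq0$; we allow $r=0$. A vector is \emph{unimodular} if its entries generate the unit ideal.

\begin{lemma}\label{lemma:Devissage}
Let $C$ be a system of rank $r$.
\begin{enumerate}
\item Every nonzero element of $\Lambda(C)$ is an $\F_q[t]$-multiple of a unimodular element of $\Lambda(C)$.
\item Let $y\in\Lambda(C)$ be unimodular and let $U\in\GL_r(\TT)$ have first column $y$. Then
\begin{equation}\label{eq:Block}
U^{-1}CU^{(1)}=\begin{pmatrix}1&b\\0&C'\end{pmatrix},
\end{equation}
where $C'$ is a system of rank $r-1$, and there is an exact sequence
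\begin{equation}\label{eq:Exact}
0\to\F_q[t]\,y\to\Lambda(C)\to\Lambda(C')\to0.
\end{equation}
\item $\Lambda(C)$ is free of rank at most $r$. If its rank is $r$, there is a matrix $\Psi\in\GL_r(\TT)$ with $\Psi=C\Psi^{(1)}$.
\end{enumerate}
\end{lemma}
\begin{proof}
Let $y$ be a nonzero solution, and let $g$ be the monic polynomial with roots in the unit disc that generates the ideal of its entries. The equation $y=Cy^{(1)}$ shows that $g^{(1)}$ divides $g$. Since $w(g^{(1)})=w(g)$, the two polynomials generate the same ideal, hence are equal. So $g\in\F_q[t]$, and $y/g$ is a unimodular solution. This proves (1).

In (2), the shape of the matrix expresses the equality $Cy^{(1)}=y$. The solutions of $C$ are the vectors $U\binom{z_1}{z'}$ with
\begin{equation}\label{eq:Lift}
z'\in\Lambda(C'),\qquad z_1-z_1^{(1)}=b\,z'^{(1)},
\end{equation}
so \eqref{eq:Exact} is exact by remark \ref{rmk:AS}. A matrix $U$ as in (2) always exists, because $\TT$ is a principal ideal domain. Part (3) therefore follows by induction on $r$.
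\end{proof}

\begin{definition}
A system $C$ of rank $r$ is \emph{trivial} if $\Lambda(C)$ has rank $r$.
\end{definition}

\begin{proposition}\label{prop:Surjective}
A system $C$ is trivial if and only if $1-T_C$ is surjective on $\TT^r$.
\end{proposition}
\begin{proof}
If $C$ is trivial then $(1-T)(\Psi z)=\Psi(z-z^{(1)})$, and remark \ref{rmk:AS} applies. Conversely, suppose that $1-T$ is surjective. Choose an irreducible $\wp\in\F_q[t]$ that has no zero in common with $\det C$. Then $T$ is a bijective $q$-semilinear map on the $\Ci$-vector space $(\TT/\wp\TT)^r$, of dimension $r\deg\wp$. By Lang's theorem it has $q^{r\deg\wp}$ fixed points there. The snake lemma for multiplication by $\wp$ identifies these fixed points with $\Lambda(C)/\wp\Lambda(C)$, so $\Lambda(C)$ has rank $r$.
\end{proof}

\subsection{The system attached to a $t$-module}\label{sect:Attach}
Let $K$ be a subfield of $\Ci$ containing $\F_q(\theta)$. A \emph{$t$-module} $E$ of dimension $d$ over $K$ is given by an operator
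\[
\varphi_t=\partial+A_1\tau+\cdots+A_s\tau^s,\qquad \partial,A_j\in\Mat_d(K),\quad s\geq 1,
\]
such that $\partial-\theta$ is nilpotent. We make no other assumption. Its exponential is the unique entire $\F_q$-linear map $\exp_E:\Ci^d\to\Ci^d$ that is tangent to the identity and satisfies $\exp_E\circ\,\partial=\varphi_t\circ\exp_E$. It has an inverse $\log_E$ near the origin. We let $t$ act on $\Lambda_E=\ker\exp_E$ through $\partial$.

\begin{lemma}\label{lemma:Generating}
The map $z\mapsto y(z)=\sum_{i\ge0}\exp_E(\partial^{-i-1}z)\,t^i$ is a bijection from $\Ci^d$ to the set of $y\in\TT^d$ such that $(\varphi_t-t)y$ is constant, and $(\varphi_t-t)y(z)=\exp_E(z)$. It identifies $\Lambda_E$ with the kernel of $\varphi_t-t$ on $\TT^d$. Furthermore, $E$ is uniformizable if and only if $\varphi_t-t$ is surjective on $\TT^d$.
\end{lemma}
\begin{proof}
For $y=\sum y_it^i$ and $x\in\Ci^d$, the equation $(\varphi_t-t)y=x$ says that $\varphi_t(y_0)=x$ and $\varphi_t(y_{i+1})=y_i$ for all $i$. This holds for $y=y(z)$ and $x=\exp_E(z)$. Conversely, if it holds and $y_i\to0$, then $\partial^{i+1}\log_E(y_i)$ is independent of $i$ for large $i$, and its value is the unique $z$ with $y=y(z)$. On $\Lambda_E$ the bijection is $\F_q[t]$-linear, because $y(\partial z)=\exp_E(z)+ty(z)$.

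It follows that $E$ is uniformizable if and only if the image of $\varphi_t-t$ contains the constant vectors. If so, it contains all polynomial vectors by $\F_q[t]$-linearity. Now $\partial-t\in\GL_d(\TT)$, and
\begin{equation}\label{eq:Factor}
\varphi_t-t=(\partial-t)\Big(1-\sum_{j=1}^sB_j\tau^j\Big),\qquad B_j=(t-\partial)^{-1}A_j.
\end{equation}
The second factor is bijective on a small ball, as in lemma \ref{lemma:Ball}. So the image is an open subgroup containing the polynomial vectors, and it is all of $\TT^d$.
\end{proof}

Let $B$ be the block companion matrix of size $ds$ defined by
\begin{equation}\label{eq:Companion}
B(z_0,\dots,z_{s-1})=\Big(\sum_{j=1}^sB_jz_{j-1},\,z_0,\dots,z_{s-2}\Big).
\end{equation}
Eliminating $z_1,\dots,z_{s-1}$ shows that $z\mapsto z_0$ identifies $\Lambda(B)$ with the kernel of \eqref{eq:Factor}, and that $1-T_B$ is surjective if and only if \eqref{eq:Factor} is. If $A_s$ is invertible, then $B$ is a system. In general we remove its nilpotent part:

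\begin{lemma}\label{lemma:Nilpotent}
Let $B\in\Mat_n(K(t)\cap\TT)$. By linear algebra over $K[t]$ one can find a system $C\in\Mat_r(K(t)\cap\TT)$ and an $n\times r$ matrix $J$ over $K[t]$ such that $J$ induces an isomorphism $\Lambda(C)\to\Lambda(B)$, and such that $1-T_B$ is surjective if and only if $1-T_C$ is.
\end{lemma}
\begin{proof}
The subspaces $T_B^i(\LL^n)$ decrease, and they are constant for $i\ge n$. Hence $T_B$ is bijective on $W=T_B^n(\LL^n)$, the column space of $BB^{(1)}\cdots B^{(n-1)}$. Take as columns of $J$ a basis of $W\cap K[t]^n$. This module is a direct summand of $K[t]^n$, so $J$ has a left inverse $J'$ over $K[t]$, and $W\cap\TT^n=J\TT^r$. The matrix $C=J'BJ^{(1)}$ satisfies $T_BJ=JT_C$ and $\det C\ne0$. On $\TT^n/J\TT^r$ the map $T_B$ is nilpotent, so $1-T_B$ is bijective there. Both assertions follow.
\end{proof}

We call the system $C$ obtained in this way from \eqref{eq:Companion} a \emph{system attached to $E$}. Together with proposition \ref{prop:Surjective}, the last two lemmas give:

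\begin{proposition}\label{prop:Dictionary}
If $C$ is a system attached to $E$, then $\Lambda_E\cong\Lambda(C)$, and $E$ is uniformizable if and only if $C$ is trivial.
\end{proposition}

\begin{remark}
Our results will be proved for systems, so they apply directly to motives as well. For a $t$-motive on which $\tau$ acts by the matrix $\Theta$, rigid analytic triviality is the triviality of the system $\Theta^{\mathrm{tr}}$. For a dual $t$-motive with equation $\Psi^{(-1)}=\Phi\Psi$, it is the triviality of $\Phi^{(1)}$. Anderson modules over a general coefficient ring are also covered, since restricting the action to a subring $\F_q[t]$ does not change the exponential.
\end{remark}

\section{The period lattice can be computed in principle}\label{sect:Principle}

In this section $K$ is a finite extension of $\F_q(\theta)$, given with an embedding in a local field $L_0=\F_Q((\pi))\subset\Ci$. To \emph{compute} an element of a local field $L$, or of $L\langle t\rangle$, means to give a procedure that returns it to any prescribed precision. We do not assume that such an element can be tested for vanishing, but if it is known to be nonzero then its norm can be found. We write $G_L$ for the absolute Galois group of $L$.

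\begin{theorem}\label{thm:Lattice}
There is an algorithm that, given a $t$-module $E$ over $K$, finds the rank of $\Lambda_E$ and computes a basis of it. There is also an algorithm that, given $x\in K^d$, decides whether $x$ lies in the image of $\exp_E$, and if so computes a preimage.
\end{theorem}

The difficulty is that we do not know in advance a field containing the periods. We first show that, if there are nonzero solutions at all, then one of them is defined over an explicit tame extension. Fix a system $C\in\Mat_r(L_0\langle t\rangle)$ with $r\geq1$, and set
\begin{equation}\label{eq:L}
N=\operatorname{lcm}(q-1,q^2-1,\dots,q^r-1),\qquad \varpi=\pi^{1/N},\qquad L=\F_{Q^N}((\varpi)).
\end{equation}

\begin{lemma}\label{lemma:pGroup}
The elements of $\Lambda(C)$ have coefficients in the separable closure of $L_0$, and $G_L$ acts on $\Lambda(C)$ through a finite $p$-group.
\end{lemma}
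\begin{proof}
Write $C=\sum C_it^i$ and let $y=\sum y_it^i$ be a solution. The equation
\[
y_i-C_0y_i^{(1)}=\sum_{j<i}C_{i-j}y_j^{(1)}
\]
for $y_i$ has the identity as its Jacobian matrix, so by induction all the $y_i$ are separable algebraic over $L_0$. The group $G_{L_0}$ preserves absolute values, hence acts on $\Lambda(C)$. Take $\varepsilon$ as in lemma \ref{lemma:Ball}. If $\sigma\in G_{L_0}$ fixes the finitely many $y_i$ of norm at least $\varepsilon$, then $\sigma y-y$ is a solution of norm less than $\varepsilon$, so it vanishes. Since $\Lambda(C)$ is free of some rank $h\le r$, the action factors through a finite subgroup $\Gamma$ of $\GL_h(\F_q[t])$.

For $g\in\Gamma$, the element $g^N$ is unipotent modulo $t$. The kernel of $\GL_h(\F_q[[t]])\to\GL_h(\F_q)$ is a pro-$p$ group, so $g^N$ has $p$-power order. Now the image of the inertia group of $L_0$ is an extension of a cyclic group of order prime to $p$ by a $p$-group, and we have just seen that the order of this cyclic group divides $N$. Hence the inertia group of $L_0(\varpi)$ acts through a $p$-group. The quotient of the image of $G_{L_0(\varpi)}$ by this $p$-group is cyclic, and its prime-to-$p$ part again has order dividing $N$. This part disappears upon passing to $L$, which is the unramified extension of $L_0(\varpi)$ of degree $N$.
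\end{proof}

Over a fixed local field, finding solutions is a problem of linear algebra. The argument, which bounds the size of a solution and uses linearity over $\F_q[t]$, is a local form of one used for the Tate conjecture for $t$-motives (compare \cite{Tag95}).

\begin{lemma}\label{lemma:Linear}
Given a system $D\in\Mat_n(L\langle t\rangle)$, one can find the rank of $\Lambda(D)\cap L\langle t\rangle^n$ and compute a basis of it.
\end{lemma}
\begin{proof}
Since $\det D\ne0$, we can find $m\ge0$ with $\|D\|,\|D^{-1}\|\le|\varpi|^{-m}$. A solution $y$ satisfies $\|y\|^q=\|D^{-1}y\|\le|\varpi|^{-m}\|y\|$, and therefore $\|y\|\le|\varpi|^{-m}$. Let $M$ be the closed unit ball of $L\langle t\rangle^n$. By lemma \ref{lemma:Ball} with $\varepsilon=|\varpi|^m$, the module we seek maps isomorphically to the kernel of
\[
1-T_D:\ \varpi^{-m}M/\varpi^{m+1}M\longrightarrow\varpi^{-(q+1)m}M/\varpi^{m+1}M.
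\]
This is a map between free $\F_q[t]$-modules of finite rank, and its matrix depends only on a finite truncation of $D$. So we can find a basis of the kernel exactly. If $\tilde y$ represents an element of the kernel, the corresponding solution is $\lim_i T_D^i\tilde y$, and the proof of lemma \ref{lemma:Ball} gives the rate of convergence.
\end{proof}

\begin{algorithm}\label{algo:Lattice}
Let $L$ be as in \eqref{eq:L}. The following recursive procedure takes a system $D\in\Mat_n(L\langle t\rangle)$, and is started with $D=C$.
\begin{enumerate}
\item Compute a basis of $\Lambda(D)\cap L\langle t\rangle^n$. If it is empty, return the empty list. Otherwise let $y$ be its first element.
\item Find $U\in\GL_n(L\langle t\rangle)$ with first column $y$, and form the system $D'$ of rank $n-1$ as in \eqref{eq:Block}.
\item Apply the procedure to $D'$. Lift each vector it returns to $\Lambda(D)$ by solving \eqref{eq:Lift}, and return these lifts together with $y$.
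\end{enumerate}
\end{algorithm}

\begin{proposition}\label{prop:AlgoCorrect}
Algorithm \ref{algo:Lattice} terminates and computes a basis of $\Lambda(C)$.
\end{proposition}
\begin{proof}
Step 1 is lemma \ref{lemma:Linear}. The vector $y$ is unimodular over $\TT$ by lemma \ref{lemma:Devissage} (1). Its entries thus have no common zero, and $y$ is unimodular over the principal ideal domain $L\langle t\rangle$. So $U$ exists. Invertibility is an open condition, and when it holds it is visible at finite precision: it says that the leading coefficient of $\det U\in\F_{Q^N}[t]((\varpi))$ is a nonzero constant. We therefore find $U$ by trying all choices of the remaining columns with entries in $\F_{Q^N}[t,\varpi^{\pm1}]$, at increasing precision. The lifts in step 3 are computed as in remark \ref{rmk:AS}, over a finite tower of Artin--Schreier extensions of $L$. The rank drops at each call, so the algorithm terminates.

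By \eqref{eq:Exact}, it remains to check that $\Lambda(D)=0$ when step 1 finds no solution. All the matrices $U$ have entries in $L\langle t\rangle$, so for every system $D$ that we meet, $\Lambda(D)$ is a $G_L$-equivariant quotient of $\Lambda(C)$. By lemma \ref{lemma:pGroup}, $G_L$ acts on it through a finite $p$-group. Such a group has a nonzero fixed vector in every nonzero $\F_p$-vector space, and the fixed vectors in $\Lambda(D)$ are those with entries in $L\langle t\rangle$.
\end{proof}

\begin{proof}[Proof of theorem \ref{thm:Lattice}]
Applying the algorithm to a system attached to $E$ gives a basis of the kernel of $\varphi_t-t$ on $\TT^d$. For the second assertion, let $B$ be as in \eqref{eq:Companion}, let $x'$ be the column vector $((\partial-t)^{-1}x,0,\dots,0)$, and put $\tilde B=\left(\begin{smallmatrix}B&x'\\0&1\end{smallmatrix}\right)$. The elements of $\Lambda(\tilde B)$ correspond to the pairs $(y,g)\in\TT^d\times\F_q[t]$ with $(\varphi_t-t)y=gx$. We compute a basis by lemma \ref{lemma:Nilpotent} and proposition \ref{prop:AlgoCorrect}. By lemma \ref{lemma:Generating}, $x$ is in the image of $\exp_E$ if and only if the polynomials $g$ occurring in this basis generate the unit ideal, and in that case we obtain a pair $(y,1)$.

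In both cases we still have to recover $z$ from $y=y(z)=\sum y_it^i$. Since $\exp_E(v)=v+O(\|v\|^q)$ near $0$, we have $z=\lim_i\partial^{i+1}y_i$. Change coordinates over $K$ so that $\|\partial-\theta\|<|\theta|$. Then $\partial$ multiplies norms by $|\theta|$, and so does $\varphi_t$ on an explicit ball. An approximation of $y$ gives an index $i_0$ such that $y_i$ lies in this ball for all $i\ge i_0$, and then $\|y_i\|=|\theta|^{i_0-i}\|y_{i_0}\|$. Hence the differences
\[
\partial^{i+1}y_i-\partial^iy_{i-1}=-\partial^i\sum_{j=1}^sA_jy_i^{(j)}
\]
are bounded by an explicit multiple of $|\theta|^{-(q-1)i}$, and the limit can be computed.
\end{proof}

\section{Deciding uniformizability in practice}\label{sect:Practice}

\subsection{The criterion}
We now let $C\in\Mat_r(\TT)$ be an arbitrary system, and extend $T=T_C$ to $\LL^r$. The row vectors $c$ of length $r$ over $\LL$ form a left $\LL\{\tau\}$-module under $\tau\cdot c=c^{(1)}C^{-1}$. The action of $\tau$ is bijective, and is characterized by
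\begin{equation}\label{eq:Pairing}
(\tau\cdot c)(Ty)=(cy)^{(1)}\qquad\text{for all }y\in\LL^r.
\end{equation}
We call $c$ \emph{cyclic} if $c,\tau\cdot c,\dots,\tau^{r-1}\cdot c$ are linearly independent.

\begin{lemma}\label{lemma:Cyclic}
There is a cyclic vector whose entries are polynomials in $\F_q[\theta]$ of degree less than $r$.
\end{lemma}
\begin{proof}
We have $\tau^i\cdot c=c^{(i)}D_i$ with $D_i\in\GL_r(\LL)$. The determinant with rows $c_0D_0,\dots,c_{r-1}D_{r-1}$ is a nonzero multilinear form in $c_0,\dots,c_{r-1}$. The substitution $c_i=(x_1^{q^i},\dots,x_r^{q^i})$ sends its monomials to distinct monomials. It thus gives a nonzero polynomial of degree less than $q^r$ in each $x_j$, which cannot vanish on $S^r$ for a set $S$ with $q^r$ elements.
\end{proof}

A cyclic vector $c$ is killed by an operator
\[
P=a_0+a_1\tau+\cdots+a_r\tau^r\in\LL\{\tau\},\qquad a_r\ne0,
\]
which is unique up to multiplication on the left by $\LL^\times$. We call $P$ a \emph{scalar operator} for $C$. Note that $a_0\ne0$, since otherwise $P=\tau P_1$ and $P_1$ would kill $c$.

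\begin{definition}
The \emph{Newton polygon} of $P$ is the lower convex hull of the points $(q^k,-\log_q\|a_k\|)$ with $a_k\ne0$. An index $k$ is \emph{on the polygon} if $a_k\ne0$ and the corresponding point lies on it, as a vertex or inside an edge. Explicitly, this means that $a_k\neq0$ and
\begin{equation}\label{eq:OnPolygon}
\|a_k\|^{q^j-q^i}\ge\|a_i\|^{q^j-q^k}\,\|a_j\|^{q^k-q^i}\qquad\text{whenever }i<k<j.
\end{equation}
\end{definition}

Polygons of this shape are classical for additive polynomials. They also govern the local theory of Mahler equations, see \cite{CDDM18,Roq21}.

\begin{theorem}\label{thm:Criterion}
Let $C$ be a system and let $P=\sum a_k\tau^k$ be any scalar operator for $C$. Then $C$ is trivial if and only if
\begin{equation}\label{eq:Star}
w(a_k)\le w(a_0)\quad\text{for every index $k$ on the Newton polygon of $P$.}
\end{equation}
In particular, a $t$-module over $\Ci$ is uniformizable if and only if \eqref{eq:Star} holds for a system attached to it.
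\end{theorem}

This gives the following test. It uses finitely many field operations in $K$ and comparisons of absolute values, and no extension of $K$.

\begin{algorithm}\label{algo:Test}
Let $E$ be a $t$-module over $K\subseteq\Ci$.
\begin{enumerate}
\item Form a system $C$ attached to $E$ as in \S\ref{sect:Attach}. If its rank is 0, then $E$ is uniformizable.
\item Find a cyclic vector among the finitely many candidates of lemma \ref{lemma:Cyclic}.
\item Solve for a scalar operator $P$ and clear denominators, so that $a_k\in K[t]$.
\item Read $\|a_k\|$ and $w(a_k)$ from the coefficients of $a_k$. The module $E$ is uniformizable if and only if \eqref{eq:Star} holds.
\end{enumerate}
\end{algorithm}

We prove the theorem by induction on the rank. In \S\ref{sect:FirstEdge} we show that \eqref{eq:Star} produces one solution, and in \S\ref{sect:Induction} that dividing out a solution does not affect \eqref{eq:Star}.

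\subsection{The characteristic polynomial of Frobenius on the first edge}\label{sect:FirstEdge}

\begin{proposition}\label{prop:OneSolution}
If $r\ge1$ and \eqref{eq:Star} holds, then $\Lambda(C)\ne0$.
\end{proposition}

The proof rests on an integrality statement. It is here that we use the fact that $C$ has no poles in the unit disc, which is not visible on the scalar operator.

\begin{lemma}\label{lemma:Integrality}
Let $\varepsilon$ be as in lemma \ref{lemma:Ball}, and let $\mathfrak{B}=\{y\in\LL^r:\|y\|<\varepsilon\}$, a $T$-stable $F$-subspace of $\LL^r$. Let $W$ be a finite-dimensional $T$-stable $F$-subspace of $\LL^r/\mathfrak{B}$.
\begin{enumerate}
\item The characteristic polynomial of the $F$-linear map $T$ on $W$ has coefficients in $\F_q[t]$.
\item If one of its roots is a root of unity, then $\Lambda(C)\ne0$.
\end{enumerate}
\end{lemma}
\begin{proof}
We first check that the subring $F\cdot\TT$ is dense in $\LL$. It suffices to approximate $1/f$ for $f\in\TT$ of norm 1. Since $\kappa$ is algebraic over $\F_q$, the reduction $\bar f\in\kappa[t]$ divides a nonzero $g\in\F_q[t]$. Lift $g/\bar f$ to a polynomial $h$ over $\Ci$ of norm 1. Then $e=1-fh/g$ lies in $F\cdot\TT$ and has norm less than 1, and $1/f=(h/g)\sum_{i\geq0} e^i$.

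Set $\mathcal{M}=\TT^r/\mathfrak{B}_\varepsilon$. By density we have $\LL^r/\mathfrak{B}=\mathcal{M}\otimes_{\F_q[t]}F$. Moreover
\[
\mathcal{M}=\big(\Ci/\{x:|x|<\varepsilon\}\big)^r\otimes_{\F_q}\F_q[t]
\]
is a free $\F_q[t]$-module. The space $W$ lies in the $F$-span of finitely many of its basis vectors, so $W\cap\mathcal{M}$ is finitely generated. It spans $W$ and is stable under $T$, which proves (1).

Under the hypothesis of (2), some power $T^n$ with $n\geq1$ fixes a nonzero vector of $W$, hence one of $\mathcal{M}$. By lemma \ref{lemma:Ball} there is a nonzero $y\in\TT^r$ with $T^ny=y$. For every $\zeta\in\F_{q^n}$, the vector
\[
\sum_{i=0}^{n-1}T^i(\zeta y)=\sum_{i=0}^{n-1}\zeta^{q^i}T^iy
\]
is fixed by $T$. By the linear independence of characters it is nonzero for some $\zeta$.
\end{proof}

\begin{proof}[Proof of proposition \ref{prop:OneSolution}]
Choose $\gamma\in\Ci^\times$ such that $\|a_k\gamma^{q^k}\|\le\|a_0\gamma\|$ for all $k$, with equality for some $k\ge1$. The indices with equality are those on the first edge of the polygon. The vector $\gamma^{-1}c$ is cyclic and is killed by $P\gamma=\sum a_k\gamma^{q^k}\tau^k$. Replacing $c$ by $\gamma^{-1}c$, we obtain
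\[
c=\sum_{k=1}^rb_k\,\tau^k\cdot c,\qquad b_k=-\frac{a_k\gamma^{q^k}}{a_0\gamma},\qquad \|b_k\|\le1.
\]
The reductions $\bar b_k\in\kappa(t)$ are not all zero, and by \eqref{eq:Star} the nonzero ones have degree at most 0.

We use $z_i=(\tau^i\cdot c)y$, for $0\le i<r$, as coordinates on $\LL^r$. By \eqref{eq:Pairing},
\begin{equation}\label{eq:TCoordinates}
T(z_0,\dots,z_{r-1})=\Big(\sum_{k=1}^rb_kz_{k-1}^{(1)},\ z_0^{(1)},\dots,z_{r-2}^{(1)}\Big).
\end{equation}
Let $\mathcal{O}$ and $\mathcal{O}^-$ be the closed and open unit balls in these coordinates. Both are $T$-stable $F$-subspaces, and $T^iy\to0$ for $y\in\mathcal{O}^-$. Choose a finite field $\F_Q\supseteq\F_q$ such that all the $\bar b_k$ lie in $\F_Q(t)$. Then
\[
V=\F_Q(t)^r\subseteq\kappa(t)^r=\mathcal{O}/\mathcal{O}^-
\]
is a finite-dimensional $F$-vector space on which $T$ acts $F$-linearly. Let $\chi(X)\in F[X]$ be the characteristic polynomial of this action. We establish three facts about it.

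\emph{The coefficients of $\chi$ lie in $\F_q[t]$.} Take $\varepsilon$ so small that lemma \ref{lemma:Integrality} applies and $\mathfrak{B}\subseteq\mathcal{O}^-$. Lift an $F$-basis of $V$ to vectors $v_j\in\mathcal{O}$, and write $Tv_j=\sum_lm_{jl}v_l+n_j$ with $m_{jl}\in F$ and $n_j\in\mathcal{O}^-$. Let $W\subseteq\mathcal{O}/\mathfrak{B}$ be spanned by the classes of the $v_j$ and of all the $T^in_j$ with $i\geq0$. It is $T$-stable, and it is finite-dimensional because $T^in_j\in\mathfrak{B}$ for large $i$. Reduction modulo $\mathcal{O}^-$ maps $W$ equivariantly onto $V$. So $\chi$ is a monic factor of the characteristic polynomial of $T$ on $W$, and the claim follows from lemma \ref{lemma:Integrality} (1) and Gauss's lemma.

\emph{The coefficients of $\chi$ are regular at $t=\infty$.} The vectors of $V$ whose entries are regular at $t=\infty$ form a lattice over the local ring of $F$ at infinity. The $\bar b_k$ are regular there, so $T$ preserves this lattice by \eqref{eq:TCoordinates}.

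\emph{The polynomial $\chi$ has a nonzero root.} Let $j$ be the largest index with $\bar b_j\ne0$. By \eqref{eq:TCoordinates}, projection to the first $j$ coordinates gives a nonzero quotient of $V$ on which $T$ acts injectively. So $T$ is not nilpotent on $V$.

The first two facts show that $\chi\in\F_q[X]$, and by the third $\chi$ vanishes at a root of unity. This root of unity is an eigenvalue of $T$ on $W$, so $\Lambda(C)\neq0$ by lemma \ref{lemma:Integrality} (2).
\end{proof}

\subsection{Dividing out a solution}\label{sect:Induction}

\begin{lemma}\label{lemma:Division}
Let $P=P'(1-u\tau)$ in $\LL\{\tau\}$, where $P$ has nonzero constant term, $u\in\LL^\times$ and $w(u)=0$. Then $P$ satisfies \eqref{eq:Star} if and only if $P'$ does.
\end{lemma}
\begin{proof}
For a nonzero operator $R=\sum r_k\tau^k$ put
\[
\|R\|=\max_k\|r_k\|,\qquad w(R)=\max\{w(r_k):\|r_k\|=\|R\|\}.
\]
We claim that
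\begin{equation}\label{eq:Additive}
w(R_1R_2)=w(R_1)+w(R_2)\qquad\text{if }\|R_2\|=1.
\end{equation}
After multiplying $R_1$ on the left by a constant, and both factors by powers of the central element $t$, we may assume that $\|R_i\|=1$ and $w(R_i)=0$ for $i=1,2$. Reduce the $R_i$ to $\kappa(t)\{\tau\}$ and then evaluate at $t=\infty$. Both operations respect products, and the results are nonzero elements of $\kappa\{\tau\}$. This ring has no zero divisors, so $\|R_1R_2\|=1$ and $w(R_1R_2)=0$, as claimed.

An index $k$ is on the polygon of $P$ if and only if $\|a_k\gamma^{q^k}\|=\|P\gamma\|$ for some $\gamma\in\Ci^\times$; here we use that all slopes are rational and that $|\Ci^\times|=q^{\mathbb{Q}}$. So \eqref{eq:Star} says that $w(P\gamma)\le w(a_0)$ for all $\gamma$. Note that $w(P\gamma)$ depends only on $|\gamma|$.

Given $\gamma$, choose $\delta\in\Ci$ with $|\delta|=\max(|\gamma|,\|u\|\,|\gamma|^q)$. The operator $R=\delta^{-1}(1-u\tau)\gamma$ has $\|R\|=1$ and $w(R)=0$. Since $P\gamma=(P'\delta)R$, formula \eqref{eq:Additive} gives $w(P\gamma)=w(P'\delta)$. The map $|\gamma|\mapsto|\delta|$ is a bijection of $q^{\mathbb{Q}}$, and $P$ and $P'$ have the same constant term. The lemma follows.
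\end{proof}

\begin{proof}[Proof of theorem \ref{thm:Criterion}]
For $r=0$ both conditions hold. Let $r\ge1$. If $\Lambda(C)=0$, then $C$ is not trivial and \eqref{eq:Star} fails by proposition \ref{prop:OneSolution}. So we may assume that there is a unimodular solution $y$. Let $C'$ be the quotient system of lemma \ref{lemma:Devissage}. By \eqref{eq:Exact}, $C$ is trivial if and only if $C'$ is.

Let $c$ be the cyclic vector defining $P$, and put $f=cy$. Since $Ty=y$, equation \eqref{eq:Pairing} gives $(\tau^i\cdot c)y=f^{(i)}$ for all $i$. Hence $P(f)=0$, and $f\ne0$ because $c$ is cyclic. The element $u=f/f^{(1)}$ satisfies $w(u)=0$, and $1-u\tau$ kills $f$. Right division gives $P=P'(1-u\tau)+\rho$ with $\rho\in\LL$, and applying both sides to $f$ shows that $\rho=0$.

The row vectors that vanish on $y$ form a submodule, which by \eqref{eq:Pairing} is the module of row vectors of the quotient system $C'$. It contains $c'=(1-u\tau)\cdot c$. No nonzero operator of order less than $r-1$ kills $c'$, since none of order less than $r$ kills $c$. Therefore $c'$ is cyclic for $C'$, and $P'$ is a scalar operator for $C'$. By induction $C'$ is trivial if and only if $P'$ satisfies \eqref{eq:Star}, and by lemma \ref{lemma:Division} this happens if and only if $P$ does. The statement on $t$-modules follows from proposition \ref{prop:Dictionary}.
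\end{proof}

\section{Some examples}\label{sect:Examples}

When $A_s$ is invertible, the system \eqref{eq:Companion} has rank $ds$. Its module of row vectors is generated by the $d$ coordinates of $z_0$, which satisfy the equations $(\varphi_t-t)z_0=0$. A scalar operator is then found by eliminating all coordinates but one. For a Drinfeld module there is nothing to eliminate: $P=(\theta-t)+A_1\tau+\cdots+A_s\tau^s$, no nonzero coefficient has a zero in the unit disc, and we recover the fact that Drinfeld modules are uniformizable.

\subsection{The example of Anderson and Coleman}
Write $\theta=\xi+\xi^{-1}$ with $|\xi|<1$, and consider the $t$-module of \cite[\S2.2]{And86},
\[
\varphi_t=\theta+\begin{pmatrix}0&1-\xi^{q+1}\\1-\xi^q&0\end{pmatrix}\tau+\begin{pmatrix}\xi^{1+q+q^2}&0\\0&\xi^q\end{pmatrix}\tau^2.
\]
Call the two coordinates $c_1,c_2$. The first equation expresses $\tau\cdot c_2$ in terms of $c_1$. A $\tau$-stable subspace is also stable under $\tau^{-1}$, for reasons of dimension, so $c_1$ is cyclic. Substituting in the twist of the second equation we find, with $\beta=(1-\xi^{q+1})^{-1}$,
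\[
P=(\theta^q-t+\xi^{q^2}\tau^2)\,\beta\,(\theta-t+\xi^{1+q+q^2}\tau^2)-(1-\xi^{q^2})\tau^2.
\]
Here $a_1=a_3=0$, $\|a_0\|=|\xi|^{-q-1}$ and $\|a_4\|=|\xi|^{2q^2+q^3+q^4}$, while $a_2$ equals $\xi^{q^2}(1-t)$ up to terms of smaller norm. The three points lie on a line of slope $(q^2+q+1)/(q^2-1)$. So the index 2 is on the polygon, and $w(a_2)=1>0=w(a_0)$. Theorem \ref{thm:Criterion} confirms that this module is not uniformizable. The example also shows that points in the interior of an edge cannot be left out of \eqref{eq:Star}.

\subsection{The two-dimensional modules $\theta+A\tau+\tau^2$}
This is the family studied in \cite{GL21,EGL22}, where the elimination below is also carried out. By Lang's theorem it contains, up to isomorphism, every two-dimensional $t$-module $\theta+A_1\tau+A_2\tau^2$ over $\Ci$ with $A_2$ invertible.

\begin{proposition}\label{prop:Family}
Let $E$ be given by $\varphi_t=\theta+A\tau+\tau^2$, with $A=(x_{ij})\in\Mat_2(\Ci)$. If $x_{12}=0$, then $E$ is uniformizable. Otherwise put $\beta=1/x_{12}$ and
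\begin{gather*}
u=\beta\theta^q+\beta^{q^2}\theta^{q^2}+(\beta x_{11}x_{22}-x_{21})^q,\qquad v=\beta+\beta^{q^2},\\
m_0=|\beta\theta^{q+1}|,\quad m_1=|(\beta x_{11}+\beta^qx_{22}^q)\theta^q|,\quad m_3=|\beta^qx_{22}^q+\beta^{q^2}x_{11}^{q^2}|,\quad m_4=|\beta|^{q^2}.
\end{gather*}
Then $E$ fails to be uniformizable if and only if $|u|\le|v|$ and
\begin{equation}\label{eq:FourInequalities}
|v|^{q^j-q^i}\ge m_i^{\,q^j-q^2}\,m_j^{\,q^2-q^i}\qquad\text{for all }i\in\{0,1\},\ j\in\{3,4\}.
\end{equation}
\end{proposition}
\begin{proof}
If $x_{12}=0$, the operator $\varphi_t-t$ is triangular and its diagonal entries come from Drinfeld modules. It is therefore surjective, and lemma \ref{lemma:Generating} applies. If $x_{12}\neq0$, the first coordinate is cyclic as in the previous example, and
\[
P=(\theta^q-t+x_{22}^q\tau+\tau^2)\,\beta\,(\theta-t+x_{11}\tau+\tau^2)-x_{21}^q\tau^2.
\]
Expanding gives
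\begin{gather*}
a_0=\beta(\theta^q-t)(\theta-t),\qquad a_1=(\beta x_{11}+\beta^qx_{22}^q)(\theta^q-t),\\
a_2=u-vt,\qquad a_3=\beta^qx_{22}^q+\beta^{q^2}x_{11}^{q^2},\qquad a_4=\beta^{q^2}.
\end{gather*}
For $k\ne2$ we have $\|a_k\|=m_k$, and $a_k$ is either zero or a unit of $\TT$. So \eqref{eq:Star} fails exactly when the index 2 is on the polygon and $w(a_2)=1$. The second condition means that $v\ne0$ and $|u|\le|v|$. In that case $\|a_2\|=|v|$, and \eqref{eq:OnPolygon} becomes \eqref{eq:FourInequalities}. Finally, the condition $v\ne0$ already follows from \eqref{eq:FourInequalities} for $(i,j)=(0,4)$.
\end{proof}

\begin{example}
Take
\[
A=\begin{pmatrix}0&\theta^{-q}\\ \theta^{q^2+q}+\theta^2+x&0\end{pmatrix},\qquad x\in\Ci.
\]
Then $u=-x^q$, $|v|=|\theta|^{q^3}$ and $m_1=m_3=0$. The only inequality left in \eqref{eq:FourInequalities} reduces to $q^3\ge2q+1$, which always holds. Hence this $t$-module is uniformizable if and only if $|x|>|\theta|^{q^2}$. In particular, for $x\in\F_q[\theta]$ it is uniformizable exactly when $\deg x>q^2$.
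\end{example}

\end{document}
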